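\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Fluctuations of eigenvalues of matrix models\\ via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kriecherbauer and Shcherbina on the expectation
and the variance of linear eigenvalue statistics, for any $\beta>0$ and a real analytic potential whose
equilibrium measure is regular and supported on one interval. Lagrange interpolation at the eigenvalues
shows directly that the fluctuations are $\mathcal{O}(\log n)$. One integration by parts formula then
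gives the theorem. The proof uses no estimate of the partition function, no large deviation or rigidity
theorem, and no bootstrap.
\end{abstract}

\section{Introduction and main results}\label{s:1}

Fix $\beta>0$ and a continuous function $V:\mathbb{R}\to\mathbb{R}$ such that, for some $\eta>0$ and all
large $|\lambda|$,
\begin{equation}\label{condV}
V(\lambda)\ge 2(1+\eta)\log(1+|\lambda|).
\end{equation}
This paper concerns the probability density
\begin{equation}\label{p}
p_{n,\beta}(\lambda_1,\dots,\lambda_n)=Q_{n,\beta}^{-1}\prod_{i=1}^n e^{-n\beta V(\lambda_i)/2}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta ,
\end{equation}
which for $\beta=1,2,4$ describes the eigenvalues of the real symmetric, Hermitian and symplectic matrix
models. We write $\E$ for the expectation, $p^{(n)}_1$ for the density of $\lambda_1$, and
\[
\mathcal{N}_n[f]=\sum_{i=1}^n f(\lambda_i).
\]
As $n\to\infty$, the density $p_1^{(n)}$ tends weakly to the equilibrium density $\rho$
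\cite{BPS,Jo}. If we put
\begin{equation}\label{U}
U(z)=\int\log|z-\mu|\,\rho(\mu)d\mu,\qquad g(z)=\int\frac{\rho(\mu)d\mu}{z-\mu},
\end{equation}
then $\rho$ and its compact support $\sigma$ are characterized by the existence of a constant $\ell$ with
\begin{equation}\label{phi}
\varphi:=V-2U-\ell\ge0\ \text{ on }\mathbb{R},\qquad \varphi=0\ \text{ on }\sigma .
\end{equation}

When $\sigma$ is one interval, Johansson \cite{Jo} found the correction of order $n^{-1}$ to
$n^{-1}\E\{\mathcal{N}_n[f]\}$ and proved a central limit theorem, for a class of polynomial $V$.
Kriecherbauer and Shcherbina \cite{KS} obtained the correction, with a remainder $\mathcal{O}(n^{-2})$ and
a bounded variance, for real analytic $V$. They applied it to the asymptotics of $\log Q_{n,\beta}$ and to
bulk universality for $\beta=1,4$. Later work gave expansions to all orders \cite{BG,Gu}, treated several
intervals \cite{Sh}, and relaxed the analyticity \cite{BLS,LLW,AHMP}.

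These proofs start from a rough bound on the Stieltjes transform of the fluctuations,
\begin{equation}\label{u}
u(z)=\sum_{i=1}^n\frac1{z-\lambda_i}-ng(z),
\end{equation}
or on an equivalent quantity, and improve it by a loop equation or a change of variables. The obstacle is
a quadratic term of size $u^2/n$. The usual energy estimate gives $u=\mathcal{O}(\sqrt{n\log n})$, which is
just too weak to make this term bounded. In \cite{KS} the estimate is proved by means of an approximating
Hamiltonian. It is then improved in several rounds, which involve the perturbed potentials $V+h/n$ and a
lemma on exponential moments. The proofs in \cite{BG,Gu} also iterate. The main argument of \cite{BLS}
starts instead from the expansion of $\log Q_{n,\beta}$ to order $n$ proved in \cite{LS}, and
\cite{LLW,AHMP} start from the rigidity theorem of \cite{BEY}. In all these approaches one also has to show
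that the eigenvalues stay near $\sigma$.

Here we show that both this localization and the much better starting bound $u=\mathcal{O}(\log n)$ can be
read off from the conditional law of a single eigenvalue. The quadratic term is then negligible from the
outset. Our conditions are those of \cite{KS}.

\medskip\noindent\textbf{Condition C1.} \textit{The support $\sigma$ is an interval. After an affine change
of variable, $\sigma=[-2,2]$.}

\medskip\noindent\textbf{Condition C2.} \textit{We have $\varphi>0$ on $\mathbb{R}\setminus\sigma$, and}
\begin{equation}\label{rho}
\rho(\lambda)=\frac1{2\pi}P(\lambda)\sqrt{4-\lambda^2}\quad(\lambda\in\sigma),\qquad \inf_\sigma P>0 .
\end{equation}

\noindent\textbf{Condition C3.} \textit{$V$ is analytic in a complex domain $\mathbf{D}\supset\sigma$.}

\begin{remark}\label{r:P}\rm
It is classical (see e.g.\ \cite{APS}) that under C1 and C3 the function $P$ in (\ref{rho}) is analytic in
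$\mathbf{D}$. Let $X(z)=z^2-4$, and let $X^{1/2}$ be the branch on $\mathbb{C}\setminus\sigma$ with
$X^{1/2}(z)\sim z$ at infinity. Then
\begin{equation}\label{gP}
V'(z)-2g(z)=P(z)X^{1/2}(z),\qquad z\in\mathbf{D}\setminus\sigma .
\end{equation}
Indeed, (\ref{phi}) gives $2g(\lambda\pm i0)=V'(\lambda)\mp2\pi i\rho(\lambda)$ on $(-2,2)$, so the two sides
of (\ref{gP}) have the same boundary values there.
\end{remark}

Let $\mathcal{L}_r=\{z:\dist(z,\sigma)=r\}$, oriented counterclockwise. Take any $d>0$ such that the set
$\{z:\dist(z,\sigma)\le2d\}$ lies in $\mathbf{D}$ and contains no zero of $P$. Let $\|f\|$ be the maximum of
$|f|$ on this set. Since $f$ will be given only in $\mathbf{D}$, in $\mathcal{N}_n[f]$ we read $f(\lambda)$
as $0$ for $|\lambda|>2+2d$. The following is Theorem 1 of \cite{KS}.

\begin{theorem}\label{t:1}
Assume C1--C3. There is a constant $C$, depending only on $V,\beta,d$, such that for every $f$ analytic in
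$\mathbf{D}$
\begin{multline}\label{t1.1}
\frac1n\E\{\mathcal{N}_n[f]\}=\int f(\lambda)\rho(\lambda)d\lambda\\
+\frac1n\Big(\frac2\beta-1\Big)\frac1{(2\pi i)^2}\oint_{\mathcal{L}_{2d}}\frac{f(z)dz}{X^{1/2}(z)}
\oint_{\mathcal{L}_d}\frac{g'(\zeta)d\zeta}{P(\zeta)(\zeta-z)}+\frac{r_{n,\beta}(f)}{n^2},
\end{multline}
where $|r_{n,\beta}(f)|\le C\|f\|$, and
\begin{equation}\label{t1.2}
\E\big\{|\mathcal{N}_n[f]-\E\{\mathcal{N}_n[f]\}|^2\big\}\le C\|f\|^2 .
\end{equation}
\end{theorem}

\begin{remark}\rm
The formula printed in \cite{KS} omits the factor $1/n$ on the left and has $z-\zeta$ in place of
$\zeta-z$. For counterclockwise contours the sign is as above. As a check, for $V=\lambda^2/2$ scaling
gives $\E\{\sum\lambda_i^2\}=n+2/\beta-1$, in agreement with (\ref{t1.1}).
\end{remark}

All the a priori information that we need is contained in the next theorem. By the ensemble on $J$ we mean
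(\ref{p}) conditioned on $\lambda_1,\dots,\lambda_n\in J$.

\begin{theorem}\label{t:2}
Assume C1 and C2, and fix $\varepsilon>0$. There are $C,c>0$ such that for all large $n$ the following
hold.

(a) For the ensemble on any closed interval $J\supset\sigma$, including $J=\mathbb{R}$,
\begin{equation}\label{loc}
p_1^{(n)}(\lambda)\le C|\lambda|^{-cn},\qquad \lambda\in J,\quad|\lambda|\ge2+\varepsilon .
\end{equation}

(b) For the ensemble on $J=[-2-\varepsilon,2+\varepsilon]$,
\begin{equation}\label{apr}
\E\Big\{\sup_{\dist(z,\sigma)\ge2\varepsilon}|u(z)|^4\Big\}\le C\log^4n .
\end{equation}
\end{theorem}

Bounds of this strength are known consequences of the finer theory cited above. Our contribution is the
direct proof of (b), and its ingredients have a history. Lagrange polynomials of a $\beta$-ensemble, with
an exact identity of which (\ref{id}) below is a form, were used by Carroll, Marzo, Massaneda and
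Ortega-Cerd\`a \cite{CMMO} for equidistribution on complex manifolds. Ameur \cite{Am1,Am2} used them for
separation and localization in the plane, and Ameur, Marceca and Romero \cite{AMR} for Gaussian ensembles,
mainly with $\beta\gtrsim\log n$. Our proof of (a) is a real-line version of the argument of \cite{Am2}.
Lemma \ref{l:1} is a weighted Bernstein--Walsh inequality, and Lemma \ref{l:2} is the usual discretization
of a potential by quantiles; compare \cite{ST}. Comparing leading coefficients in Lagrange's formula is an
old device in the study of interpolation nodes, see Erd\H{o}s and Tur\'an \cite{ET}. We have not seen these
tools combined to bound linear statistics at fixed $\beta$. In Section \ref{s:2} the loop equation and the
kernel which inverts it are those of \cite{Jo,KS}. Testing the equation against $u$ itself is also standard,
see e.g.\ \cite{BMP}.

\begin{remark}\rm
The treatment of $f$ far from $\sigma$ is immaterial. In \cite{KS} the ensemble is restricted to a fixed
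neighborhood of $\sigma$, and our proof covers this case without change. If instead $f$ is kept on all of
$\mathbb{R}$, with $|f(\lambda)|\le K(1+|\lambda|)^k$, then by (\ref{loc}) the discarded part of
$\mathcal{N}_n[f]$ has second moment $\mathcal{O}(K^2e^{-cn})$.

The applications in \cite{KS}, which we do not repeat, use Theorem \ref{t:1} for the potentials
$tV+(1-t)\lambda^2/2$, $0\le t\le1$. Our constants depend on $V$ only through $\sup\rho$, $\|1/P\|$ and the
constant in (\ref{phi_low}). Since $\rho$, $P$ and $\varphi$ are affine in $t$, the constants are uniform
in $t$ when $d$ is small.
\end{remark}

In Section \ref{s:2} we derive Theorem \ref{t:1} from Theorem \ref{t:2}, which is proved in Section
\ref{s:3}. Besides Remark \ref{r:P}, we use only textbook facts about analytic and subharmonic functions.
The letters $C,c$ denote positive constants, independent of $n$, $f$, $z$ and the eigenvalues, which may
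change from line to line. We take $n$ large, since for bounded $n$ Theorem \ref{t:1} follows from
$|\mathcal{N}_n[f]|\le n\|f\|$.

\section{Proof of Theorem \ref{t:1}}\label{s:2}

Fix $0<\varepsilon\le d/4$ and let $J=[-2-\varepsilon,2+\varepsilon]$. By (\ref{loc}), the probability that
some $\lambda_i$ lies outside $J$ is at most $Ce^{-cn}$. As $|\mathcal{N}_n[f]|\le n\|f\|$, it is enough to
prove the theorem for the ensemble on $J$. From now on $p$ is the density of this ensemble, and
$\kappa=2/\beta-1$.

\medskip\noindent\textbf{The loop equation.}
Let $r\in\{d,2d\}$ and $z\in\mathcal{L}_r$. The function
\[
\psi(\zeta)=\frac1{P(\zeta)(z-\zeta)}
\]
is analytic on and inside the contour $\mathcal{L}_{r/2}$, which encloses $J$. There $|\psi|+|\psi'|\le C$.
Write $\partial_i=\partial/\partial\lambda_i$ and put
\begin{align*}
A&=\frac1p\sum_{i}\partial_i\big(\psi(\lambda_i)p\big)\\
&=\Big(1-\frac\beta2\Big)\sum_i\psi'(\lambda_i)-\frac{n\beta}2\sum_iV'(\lambda_i)\psi(\lambda_i)
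+\frac\beta2\sum_{i,j}\frac{\psi(\lambda_i)-\psi(\lambda_j)}{\lambda_i-\lambda_j},
\end{align*}
where the terms with $i=j$ mean $\psi'(\lambda_i)$. For any $F\in C^1(J^n)$, integration by parts gives
\begin{equation}\label{ibp}
\E\{AF\}=-\E\Big\{\sum_i\psi(\lambda_i)\partial_iF\Big\}+\mathcal{O}(e^{-cn})\sup|F| .
\end{equation}
This is legitimate for every $\beta>0$, because $p$ is absolutely continuous in each variable and
$\partial_ip$ is integrable. The boundary terms are at most
$Cn\sup|F|\,\big(p_1^{(n)}(-2-\varepsilon)+p_1^{(n)}(2+\varepsilon)\big)$, and we have estimated them by
(\ref{loc}).

Next we express $A$ through $u$. Let $S(\zeta)=\sum_i(\zeta-\lambda_i)^{-1}=ng(\zeta)+u(\zeta)$. By Cauchy's
formula,
\[
\frac2\beta A=\frac1{2\pi i}\oint_{\mathcal{L}_{r/2}}\psi\,\big(S^2-nV'S-\kappa S'\big)\,d\zeta ,
\]
and by (\ref{gP}),
\[
S^2-nV'S=\frac{n^2}4\big(P^2X-(V')^2\big)-nPX^{1/2}u+u^2 .
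\]
The first term on the right is analytic in $\mathbf{D}$ and contributes nothing. The second contributes
$-nX^{1/2}(z)u(z)$. Indeed, $P$ cancels against $\psi$, and $X^{1/2}u$ is analytic off $J$ and vanishes at
infinity, since $u(\zeta)=\mathcal{O}(\zeta^{-2})$. Hence
\begin{equation}\label{loop}
X^{1/2}(z)u(z)=\kappa\,m(z)+\frac Rn-\frac{2A}{n\beta},
\end{equation}
where
\[
m(z)=\frac1{2\pi i}\oint_{\mathcal{L}_{r/2}}\frac{g'(\zeta)d\zeta}{P(\zeta)(\zeta-z)},\qquad
R=\frac1{2\pi i}\oint_{\mathcal{L}_{r/2}}\big(\psi u^2+\kappa\psi'u\big)\,d\zeta .
\]
We have $|X^{1/2}(z)|\ge d$, $|m(z)|\le C$ and
\begin{equation}\label{R}
|R|\le C\oint_{\mathcal{L}_{r/2}}\big(1+|u(\zeta)|^2\big)|d\zeta| .
\end{equation}

\medskip\noindent\textbf{The variance.}
Take $F=\overline{u(z)}$. Then $|F|\le Cn$ and $|\partial_iF|=|z-\lambda_i|^{-2}\le C$, so (\ref{ibp}) gives
$|\E\{AF\}|\le Cn$. Since $r/2\ge2\varepsilon$, (\ref{apr}) and (\ref{R}) give
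$\E\{|R|^2\}\le C\log^4n\le Cn^2$. Multiply (\ref{loop}) by $F$ and take the expectation. The Schwarz
inequality yields
\[
\E\{|u(z)|^2\}\le C\,\E\{|u(z)|^2\}^{1/2}+C .
\]
Therefore
\begin{equation}\label{var}
\E\{|u(z)|^2\}\le C,\qquad z\in\mathcal{L}_d\cup\mathcal{L}_{2d}.
\end{equation}

\medskip\noindent\textbf{The expectation.}
Take $r=2d$ and $F=1$. Then $\E\{A\}=\mathcal{O}(e^{-cn})$ by (\ref{ibp}), and $\E\{|R|\}\le C$ by (\ref{R})
and (\ref{var}). So (\ref{loop}) gives
\begin{equation}\label{mean}
\E\{u(z)\}=\frac{\kappa\,m(z)}{X^{1/2}(z)}+\mathcal{O}(n^{-1}),\qquad\text{uniformly in }
z\in\mathcal{L}_{2d}.
\end{equation}
Finally,
\[
\mathcal{N}_n[f]-n\int f(\lambda)\rho(\lambda)d\lambda=\frac1{2\pi i}\oint_{\mathcal{L}_{2d}}f(z)u(z)\,dz .
\]
Thus (\ref{mean}) implies (\ref{t1.1}), and (\ref{var}) implies (\ref{t1.2}). \hfill$\square$

\section{Proof of Theorem \ref{t:2}}\label{s:3}

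We need two deterministic facts about polynomials. Both are proved at the end of the section.

\begin{lemma}\label{l:1}
Let $q$ be a polynomial of degree at most $n$, and let $W=|q|^\beta e^{-n\beta U}$. Then, with $C$ depending
only on $\varepsilon$,
\[
W(z)\le C\int_\sigma W(\lambda)d\lambda,\qquad\dist(z,\sigma)\ge\varepsilon .
\]
\end{lemma}

\begin{lemma}\label{l:2}
There is a monic polynomial $T$ of degree $n-1$ such that $|T(\lambda)|\le Cn\,e^{nU(\lambda)}$ for all real
$\lambda$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{t:2}.}
For $j=1,\dots,n$ put
\[
W_j(z)=e^{-n\beta U(z)}\prod_{i\ne j}|z-\lambda_i|^\beta,\qquad
Z_j=\int_JW_j(\lambda)e^{-n\beta\varphi(\lambda)/2}d\lambda .
\]
Neither depends on $\lambda_j$. By (\ref{p}) and (\ref{phi}), the conditional density of $\lambda_j$, given
the other eigenvalues, is
\begin{equation}\label{cond}
Z_j^{-1}W_j(\lambda)e^{-n\beta\varphi(\lambda)/2},\qquad\lambda\in J .
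\end{equation}
Since $\varphi=0$ on $\sigma$, Lemma \ref{l:1} gives
\begin{equation}\label{key}
W_j(z)\le CZ_j,\qquad\dist(z,\sigma)\ge\varepsilon .
\end{equation}

\medskip
(a) By (\ref{key}), the density (\ref{cond}) is at most $Ce^{-n\beta\varphi(\lambda)/2}$ for
$|\lambda|\ge2+\varepsilon$. The same is then true of its average $p_1^{(n)}$. The function $\varphi$ is
continuous and positive off $\sigma$. Also $U(\lambda)\le\log(2+|\lambda|)$, so (\ref{condV}) gives
$\liminf_{|\lambda|\to\infty}\varphi(\lambda)/\log|\lambda|\ge2\eta$. Hence
\begin{equation}\label{phi_low}
\varphi(\lambda)\ge c\log|\lambda|,\qquad|\lambda|\ge2+\varepsilon ,
\end{equation}
and (\ref{loc}) follows.

\medskip
(b) Integrating first in $\lambda_j$ with the density (\ref{cond}), we find
\begin{equation}\label{id}
\E\Big\{\frac{Z_j}{W_j(\lambda_j)}\Big\}=\int_Je^{-n\beta\varphi(\lambda)/2}d\lambda\le|J| .
\end{equation}
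The eigenvalues are almost surely distinct. Write Lagrange's interpolation formula with these nodes for the
polynomial $T$ of Lemma \ref{l:2}, and compare the coefficients of $z^{n-1}$:
\[
1=\sum_{j=1}^n\frac{T(\lambda_j)}{\prod_{i\ne j}(\lambda_j-\lambda_i)}
\le Cn\sum_{j=1}^nW_j(\lambda_j)^{-1/\beta}.
\]
So in every configuration there is an index $k$ with
\begin{equation}\label{good}
W_k(\lambda_k)\le Cn^{2\beta}.
\end{equation}

Now consider the function
\[
h(z)=\sum_{i=1}^n\log|z-\lambda_i|-nU(z).
\]
It is harmonic in the domain $\Omega=\{z:\dist(z,\sigma)>\varepsilon\}\cup\{\infty\}$ of the Riemann sphere,
with $h(\infty)=0$ and $|\nabla h|=|u|$. Let $M=\sup_\Omega h\ge0$. For
$z\in\partial\Omega=\mathcal{L}_\varepsilon$, (\ref{key}) and (\ref{good}) give
\[
e^{\beta h(z)}=|z-\lambda_k|^\beta W_k(z)\le CZ_k\le Cn^{2\beta}\sum_{j=1}^n\frac{Z_j}{W_j(\lambda_j)} .
\]
By the maximum principle the same bound holds for $e^{\beta M}$, and then (\ref{id}) yields
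\[
\E\{e^{\beta M}\}\le Cn^{2\beta+1}.
\]
Thus $\beta M$ exceeds $(2\beta+1)\log n+t$ with probability at most $Ce^{-t}$, and so
$\E\{M^4\}\le C\log^4n$.

Finally, $M-h$ is nonnegative and harmonic in $\Omega$, and equals $M$ at infinity. By Harnack's inequality,
$|h(z)|\le CM$ for $\dist(z,\sigma)\ge3\varepsilon/2$. The gradient estimate for harmonic functions, in
discs of radius $\varepsilon/2$, gives $|u(z)|\le CM$ for $\dist(z,\sigma)\ge2\varepsilon$. This proves
(\ref{apr}). \hfill$\square$

\medskip\noindent\textbf{Proof of Lemma \ref{l:1}.}
Write $z=w+w^{-1}$ with $|w|<1$, and consider
\begin{align*}
\Phi(w)&=|1-w^2|\,W(w+w^{-1})\\
&=|1-w^2|\,\big|w^nq(w+w^{-1})\big|^\beta
\exp\Big\{-n\beta\int_\sigma\log|w^2-\mu w+1|\,\rho(\mu)d\mu\Big\}.
\end{align*}
Here $w^nq(w+w^{-1})$ is a polynomial in $w$. The integral is harmonic for $|w|<1$, because for
$\mu\in\sigma$ the zeros of $w^2-\mu w+1$ lie on the unit circle. So $\log\Phi$ is subharmonic in the unit
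disc, and hence so is $\Phi$. Since $\rho$ is bounded, $U$ is continuous, and $\Phi$ is continuous up to the
circle. Therefore $\Phi$ does not exceed its Poisson integral:
\[
\Phi(w)\le\frac{1+|w|}{1-|w|}\cdot\frac1{2\pi}\int_0^{2\pi}2|\sin\theta|\,W(2\cos\theta)\,d\theta
=\frac{1+|w|}{\pi(1-|w|)}\int_\sigma W(\lambda)d\lambda .
\]
It remains to note that $|1-w^2|\ge1-|w|^2$, and that $|w|$ is bounded away from $1$ when
$\dist(z,\sigma)\ge\varepsilon$. \hfill$\square$

\medskip\noindent\textbf{Proof of Lemma \ref{l:2}.}
Divide $\sigma$ into consecutive intervals $\Delta_k=[t_{k-1},t_k]$, $k=1,\dots,n$, each of $\rho$-mass
$1/n$, and put $T(\lambda)=\prod_{k=1}^{n-1}(\lambda-t_k)$. Given a real $\lambda$, let $\Delta_l$ be an
interval nearest to it. For $k<l$ the point of $\Delta_k$ nearest to $\lambda$ is $t_k$, and for $k>l$ it is
$t_{k-1}$. Each zero of $T$ occurs exactly once in this list. Consequently
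\[
\log|T(\lambda)|\le\sum_{k\ne l}n\int_{\Delta_k}\log|\lambda-\mu|\,\rho(\mu)d\mu
=nU(\lambda)+n\int_{\Delta_l}\log\frac1{|\lambda-\mu|}\,\rho(\mu)d\mu .
\]
The last term is at most
\[
\log n+n\sup\rho\int_{\mathbb{R}}\log_+\frac1{n|\lambda-\mu|}\,d\mu=\log n+2\sup\rho ,
\]
which proves the lemma. \hfill$\square$

\end{document}
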